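\documentclass[prl,twocolumn,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathsf{E}}
\newcommand{\krel}{\kappa_{\rm rel}}

\begin{document}

\title{Maximal squeezing in a nonlocal photon fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Light in a defocusing nonlocal medium has been predicted to squeeze one of its quadratures exponentially. How far the process goes, and what it means for the photons, has remained open. We determine the maximal squeezing of a Gaussian beam over all propagation distances, for the full nonlinear equation and for its $N$-photon counterpart. If a response of range $\sigma$ departs from a parabola at order $|x|^{2+\alpha}$, the smallest normalized variance is asymptotic to $\mathcal C\sigma^{-2\alpha/(2+\alpha)}+\ln^2\!N/[4(1+\gamma^2)N]$, where $\gamma^2$ is the scaled power and $\mathcal C$ is explicit. For $\alpha=2$ the optimal power is $\gamma^2=1/23$. For the exponential response the classical squeezing does not grow with $\sigma$, and it tends to $3.7$ dB at high power. In both cases the pointing noise of the beam falls below shot noise, by a factor that we find exactly and that is unbounded in $\sigma$.
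\end{abstract}

\maketitle

A laser beam in a Kerr medium behaves as a fluid of interacting photons, with the propagation distance in the role of time \cite{Carusotto,Larre}. When the interaction reaches far beyond the beam, the index profile is usually replaced by a parabola \cite{Snyder}. In a defocusing medium this gives the reversed harmonic oscillator (RHO), which has been applied to shock waves \cite{Gentilini,Marcucci} and, recently, to bounds on beam reshaping \cite{Wani}.

Braidotti, Mecozzi and Conti \cite{BMC} noticed that the RHO propagator is a squeezing operator, so that the variance of one quadrature of the beam decays exponentially. In their simulations the decay stops. The RHO contains no scale at which to stop, and the value of the maximal squeezing was left undetermined, as were the consequences for the quantized field. Rigorous wave-packet approximations for smooth nonlocal equations reach logarithmic times, but their leading term sees only the quadratic part of the response \cite{Cao,Athanassoulis}. The later, non-Gaussian stage has been analyzed for a particle in an external potential \cite{Schubert,Riera}, and an experiment on trapped atoms has traced its largest squeezing to anharmonicity \cite{Ji}. For diffusive media, the parabola is known to be inaccurate in soliton propagation \cite{Alberucci}.

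In this Letter, we find the maximal squeezing without assuming the parabolic approximation. We obtain its sharp asymptotic value, jointly in the degree of nonlocality and in the photon number, and the power that optimizes it [Eqs.~(\ref{main}) and (\ref{best})]. We then show that the exponential response used in Ref.~\cite{BMC} obeys a different law [Eqs.~(\ref{floor}) and (\ref{high})], and that the fluid is squeezed in the quantum sense too [Eq.~(\ref{noise})]. The main ingredient is the relative motion of two photons, which can be controlled uniformly in their total number. All results are analytical.

We start from the dimensionless paraxial equation
\begin{equation}
i\partial_z\psi+\tfrac12\partial_x^2\psi-(U*|\psi|^2)\psi=0,
\label{nls}
\end{equation}
with input $\psi_0=\pi^{-1/4}e^{-x^2/2}$. Here $U=PK$, where $P$ is the power and $K$ the response. We take $U$ even and vanishing at infinity, with a force $f=-U'$ that is bounded, continuous and positive for $x>0$, and $f(0)=0$. The quantum version of Eq.~(\ref{nls}) for $N\ge2$ photons is \cite{Lai,Larre}
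\begin{equation}
H=\sum_j\frac{p_j^2}{2}+\frac1N\sum_{i<j}U(x_i-x_j),\quad \Psi_0=\psi_0^{\otimes N}.
\label{ham}
\end{equation}
A coherent input reduces to such a state when the total count is recorded. Both evolutions are global, and they preserve the weighted Sobolev spaces used below because the relevant derivatives of $U$ are bounded.

The RHO $(p^2-\gamma^2x^2)/2$ squeezes $u=q/\sqrt{2\gamma}$, where $q=\gamma x-p$. As in Ref.~\cite{BMC}, we normalize its variance to the input value,
\begin{equation}
\kappa(z)=\frac{\Delta u^2(z)}{\Delta u^2(0)}=\frac{2\av{q_1^2}}{1+\gamma^2},\qquad r=\gamma z .
\end{equation}
The RHO gives $\kappa=e^{-2r}$. All first moments vanish by parity.

The two models can be treated together. We denote Eq.~(\ref{nls}) by $N=\infty$, and in this case we introduce independent copies of the beam, each moving in the potential $U*|\psi|^2$. Let $\E_k$ be the average over a partner: $N^{-1}\sum_k$ for finite $N$, and the expectation over a further copy $k$ for $N=\infty$. In both cases $\|\E_kT_k\Phi\|\le\max_k\|T_k\Phi\|$ for operators $T_k$. With $x_{ij}=x_i-x_j$, and likewise for other variables, the force on photon $j$ is $F_j=\E_kf(x_{jk})$. We set
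\[
D^2=\av{x_{12}^2},\quad \Pi^2=\av{p_{12}^2},\quad Q^2=\av{q_{12}^2},
\]
so that $D=\Pi=1$ at $z=0$.

The total force is zero, and therefore $\sum_jx_j$ and $\sum_jp_j$ evolve as in a linear medium. For any quadrature $b=\lambda x+\mu p$, this and the exchange symmetry give
\begin{equation}
\begin{aligned}
\av{(\textstyle\sum_jb_j)^2}&=N\av{b^2}_{\rm free},\\
\av{b_1^2}&=\tfrac12(1-N^{-1})\av{b_{12}^2}+N^{-1}\av{b^2}_{\rm free}.
\end{aligned}
\label{com}
\end{equation}
In particular,
\begin{equation}
\begin{gathered}
\kappa=(1-N^{-1})\krel+N^{-1}\kappa_0,\\
\krel=\frac{Q^2}{1+\gamma^2},\qquad \kappa_0=\frac{\gamma^2+(r-1)^2}{1+\gamma^2},
\end{gathered}
\label{split}
\end{equation}
where $\kappa_0$ is the value of $\kappa$ for diffraction alone. The energy and virial identities read
\begin{align}
\Pi^2+2\av{U(x_{12})}&=1+2\av{U(x_{12})}_0,\label{energy}\\
\partial_z^2D^2&=2\Pi^2+2\av{x_{12}f(x_{12})},\label{virial}
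\end{align}
where the subscript $0$ refers to the input. For $N=\infty$ they are the usual identities of Eq.~(\ref{nls}). For finite $N$ they follow from $\sum_{i<j}[p_{ij}^2+2U(x_{ij})]=2NH-(\sum_jp_j)^2$ and $\sum_{i<j}x_{ij}(F_i-F_j)=\sum_{i<j}x_{ij}f(x_{ij})$. Since $\partial_zD(0)=0$, Eq.~(\ref{virial}) shows that $D$ never decreases.

We first consider responses with a parabolic top. Let $U=\gamma^2\sigma^2w(x/\sigma)$, with $\sigma\ge1$, $|w''|\le1$ and
\begin{equation}
w'(s)=-s+\beta h(s)[1+o(1)],\qquad h(s)=s|s|^\alpha,
\label{class}
\end{equation}
as $s\to0$, for some $\alpha,\beta>0$. We also assume that the weak derivatives of $w$ up to order $n=\lfloor\alpha\rfloor+2$ are bounded. The Gaussian $w=e^{-s^2/2}$ has $\alpha=2$ and $\beta=1/2$, while $w=(1+|s|)e^{-|s|}$ has $\alpha=\beta=1$. We keep $w$ and $\gamma$ fixed, and write $C$ for constants independent of $\sigma$, $N$ and $z$. The force differs from that of the RHO by
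\[
g(x)=\gamma^2x-f(x)=\gamma^2\beta\sigma^{-\alpha}h(x)\chi(x/\sigma),
\]
where $\chi$ is bounded and tends to $1$ at the origin.

The first step is a moment bound with the exact RHO growth rate. Fix a pair $ij$ and a smooth, rapidly decaying initial vector $\Phi$. For $N=\infty$, $\Phi$ evolves in the potential generated by the given solution $\psi$. Let $m_l(z)$ be the largest norm $\|\omega\Phi(z)\|$ among the ordered products $\omega$ of $l$ factors, each equal to $\gamma x_{ij}$ or $p_{ij}$. The commutator $i[H,\omega]$ is a sum of $l$ terms. In each of them one factor is replaced, either $\gamma x_{ij}$ by $\gamma p_{ij}$ or $p_{ij}$ by $F_i-F_j$. We move $F_i-F_j$ to the left. This produces products of at most $l-2$ factors, multiplied by derivatives of $F_i-F_j$ that are bounded uniformly in $N$ and $\sigma$. Moreover $|f'|\le\gamma^2$, so that
\[
|F_i-F_j|=|\E_k[f(x_{ik})-f(x_{jk})]|\le\gamma^2|x_{ij}| .
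\]
Duhamel's formula then gives, for $l\le n$,
\[
m_l(z)\le m_l(0)+\int_0^z\Big(l\gamma m_l+C\sum_{l'\le l-2}m_{l'}\Big)dz' .
\]
By Gronwall's lemma and induction on $l$,
\begin{equation}
m_l(z)\le Ce^{lr}\max_{l'\le l}m_{l'}(0).
\label{moments}
\end{equation}

We now pass to the Heisenberg picture, and introduce
\[
\xi_{ij}=e^{-r}x_{ij}(z),\qquad \eta_j=\frac{\gamma x_j(0)+p_j(0)}{2\gamma}.
\]
The equations of motion are $\dot x_{ij}=p_{ij}$ and $\dot p_{ij}=\gamma^2x_{ij}-\mathcal G_{ij}$, with $\mathcal G_{ij}=\E_k[g(x_{ik})-g(x_{jk})]$. They imply
\begin{align}
e^rq_{ij}(z)&=q_{ij}(0)+\int_0^ze^{r'}\mathcal G_{ij}\,dz',\label{qeq}\\
2\gamma(\xi_{ij}-\eta_{ij})&=e^{-r}q_{ij}(z)-\int_0^ze^{-r'}\mathcal G_{ij}\,dz'.\label{xieq}
\end{align}
The importance of the correction is measured by
\begin{equation}
y=\frac{\beta\,(a/\sigma)^\alpha}{4+2\alpha}\,e^{(2+\alpha)r},\qquad a^2=\av{\eta_j^2}=\frac{1+\gamma^2}{8\gamma^2}.
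\label{y}
\end{equation}
We fix $Y>0$ and work in the window $y\le Y$, where constants may depend on $Y$. Apply Eq.~(\ref{moments}) to the displaced Gaussian $\Phi_s=e^{is\eta_{ij}}\Psi_0$. Since $n>1+\alpha$, we get $\|\mathcal G_{ij}\Phi_s\|\le C(1+|s|)^n\sigma^{-\alpha}e^{(1+\alpha)r}$. Equations (\ref{qeq}) and (\ref{xieq}) then yield
\begin{equation}
\|(\xi_{ij}-\eta_{ij})\Phi_s\|\le C(1+|s|)^ne^{-2r}.
\label{close}
\end{equation}

This allows us to replace $\xi$ by $\eta$ inside the force. Omitting the pair indices, we have
\[
(e^{it\xi}-e^{it\eta})\Psi_0=i\int_0^te^{i(t-s)\xi}(\xi-\eta)\Phi_s\,ds .
\]
By Eq.~(\ref{close}) and Fourier inversion, $\|[\varphi(\xi)-\varphi(\eta)]\Psi_0\|\le C_\varphi e^{-2r}$ for every smooth $\varphi$ of compact support. Given $\epsilon>0$, we choose $\varphi$ with $|h-\varphi|\le\epsilon(1+|x|^n)$. For large $r$ the same bound holds for $|h(x)\chi(e^rx/\sigma)-h(x)|$, because $e^r/\sigma\le Ce^{-2r/\alpha}$ in the window. Finally, $\|\xi^n\Psi_0\|\le C$ by Eq.~(\ref{moments}). Therefore
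\[
\|[h(\xi)\chi(e^r\xi/\sigma)-h(\eta)]\Psi_0\|
\]
is bounded and tends to zero as $r\to\infty$, uniformly in $N$ and $\sigma$ within the window. In Eq.~(\ref{qeq}) this error carries the weight $\sigma^{-\alpha}e^{(2+\alpha)r'}$. The weight has a bounded integral, and its integral over any fixed range of $r'$ vanishes as $\sigma\to\infty$. The total error thus tends to zero.

The operators $Z_j=\eta_j/a$ commute, and in the state $\Psi_0$ they are independent standard normal variables. Hence $\E_kh(Z_j-Z_k)=\bar h(Z_j)+O(N^{-1/2})$ in norm, where
\[
\bar h(Z)=\int h(Z-s)\,\frac{e^{-s^2/2}}{\sqrt{2\pi}}\,ds .
\]
As $\sigma,N\to\infty$, Eq.~(\ref{qeq}) becomes
\[
e^rq_{12}(z)\Psi_0=\big\{q_{12}(0)+2\gamma ay[\bar h(Z_1)-\bar h(Z_2)]\big\}\Psi_0+o(1).
\]
In the Gaussian Wigner function of $\psi_0$, the variable $q_j(0)$ has standard deviation $2\gamma a$ and correlation coefficient $c=(\gamma^2-1)/(\gamma^2+1)$ with $Z_j$. Taking the norm, we find, uniformly for $y\le Y$,
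\begin{equation}
\begin{gathered}
\krel=[1+o(1)]\,e^{-2r}\,\Theta(y),\\
\Theta(y)=1+2cAy+By^2 ,
\end{gathered}
\label{profile}
\end{equation}
with the Gaussian averages $A=\av{Z\bar h(Z)}$ and $B=\av{\bar h(Z)^2}$. Note that $\Theta\ge1-c^2>0$, since $A^2\le B$. The RHO law is the limit $y\to0$. At $y\sim1$ the beam has acquired a phase that is a nonquadratic function of $\eta$, as in the single-particle problems of Refs.~\cite{Schubert,Riera}.

Let $\theta=\alpha/(2+\alpha)$. Expressing $e^{-2r}$ through $y$, we see that the minimum of Eq.~(\ref{profile}) is asymptotic to $\mathcal C\sigma^{-2\theta}$, with
\begin{equation}
\mathcal C=\Big(\frac{\beta a^\alpha}{(4+2\alpha)y_*}\Big)^{2/(2+\alpha)}\Theta(y_*).
\label{const}
\end{equation}
Here $y_*$ is the positive root of $(1+\alpha)By^2+\alpha cAy=1$, and we take $Y>y_*$. The corresponding distance is $r_*=\theta\ln\sigma+O(1)$.

We must still exclude a deeper minimum in the strongly nonlinear stage $y>Y$. Let $G(x)=\int_0^xg=U(x)-U(0)+\gamma^2x^2/2$. This function is convex, and it behaves as $\sigma^{-\alpha}|x|^{2+\alpha}$ for $|x|\ll\sigma$ and as $x^2$ for $|x|\gg\sigma$. Thus $G\ge C^{-1}\min(\sigma^{-\alpha}|x|^{2+\alpha},x^2)$. This minimum is within a constant factor of a convex function of $x^2$, obtained by continuing the first branch along its tangent at $x^2=\sigma^2$. Jensen's inequality gives
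\[
\av{G(x_{12})}\ge C^{-1}\min(\sigma^{-\alpha}D^{2+\alpha},D^2),
\]
while Eq.~(\ref{energy}) can be written as
\[
\gamma^2D^2-\Pi^2=2\av{G}+\gamma^2-1-2\av{G}_0 ,
\]
with $\av G_0\le C\sigma^{-\alpha}$. At $y=Y$, Eq.~(\ref{close}) gives $D=[\sqrt2a+o(1)]e^r$, and $D$ does not decrease afterwards. For large $\sigma$ we therefore have $\sigma^{-\alpha}D^{2+\alpha}\ge Y/C$ at all later distances, with $C$ independent of $Y$. If $Y$ is large, it follows that $\gamma^2D^2-\Pi^2\ge\av G$ and
\[
Q\ge\gamma D-\Pi\ge\frac{\av G}{2\gamma D}\ge C^{-1}Y^{(1+\alpha)/(2+\alpha)}\sigma^{-\theta}.
\]
We fix $Y$ so large that $\krel\ge2\mathcal C\sigma^{-2\theta}$ for $y>Y$. Together with Eq.~(\ref{profile}), this proves that at every distance
\begin{equation}
\krel\ge[1-o(1)]\,\mathcal C\sigma^{-2\theta},\qquad \krel\ge e^{-2r}/C .
\label{global}
\end{equation}

It remains to add the term $\kappa_0/N$ of Eq.~(\ref{split}). Let $L=\ln^2\!N/[4(1+\gamma^2)N]$, fix a small $\epsilon>0$, and take $N$ large. If $2r\ge(1-\epsilon)\ln N$, then $\kappa_0/N\ge(1-3\epsilon)L$. Otherwise the second bound in Eq.~(\ref{global}) gives $\epsilon\krel\ge L$. In both cases $\kappa\ge[1-3\epsilon-o(1)](\mathcal C\sigma^{-2\theta}+L)$. Conversely, at $r=\min(r_*,\frac12\ln N)$ we have $\kappa_0/N\le[1+o(1)]L$, and $\krel$ is either $[1+o(1)]\mathcal C\sigma^{-2\theta}$ or $O(1/N)=o(L)$. We conclude that
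\begin{equation}
\inf_{z\ge0}\kappa=[1+o(1)]\left[\frac{\mathcal C}{\sigma^{2\alpha/(2+\alpha)}}+\frac{\ln^2N}{4(1+\gamma^2)N}\right]
\label{main}
\end{equation}
as $\sigma,N\to\infty$ at any relative rate. For Eq.~(\ref{nls}) the last term is absent.

The maximal squeezing is thus the sum of a classical limit, set by the shape of the response, and a quantum limit, set by the free spreading of the centroid. The exponent of $\sigma$ approaches $2$ as $\alpha$ grows, and no shape can do better. Indeed, the uncertainty relation $Q\Pi\ge\gamma$ and Eqs.~(\ref{split}) and (\ref{energy}) give $\kappa\ge\gamma^2/\{(1+\gamma^2)[1+2U(0)]\}$, where $U(0)\propto\sigma^2$.

For a generic smooth response, $\alpha=2$, we have $\bar h=Z^3+3Z$, $A=6$ and $B=42$. Using $a^2=1/[4(1+c)]$, we obtain
\[
\mathcal C=\sqrt{\frac{\beta}{32}}\;\min_{y>0}\frac{\frac17+42(y-\frac17)^2+12(1+c)y}{\sqrt{(1+c)y}} .
\]
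The fraction is at least $2\sqrt{12/7}$, with equality only for $y=1/7$ and $1+c=1/12$. The coefficient $\mathcal C$ is therefore smallest at a single power,
\begin{equation}
\gamma^2=\frac1{23},\qquad \inf_z\kappa\sim\sqrt{\frac{3\beta}{14}}\,\frac1\sigma\qquad(N=\infty).
\label{best}
\end{equation}
The minimum is reached at $r\simeq\frac14\ln[8\sigma^2/(21\beta)]$. This is asymptotically half the distance at which the RHO width reaches $\sigma$, the transition point estimated in Ref.~\cite{BMC}. The value $\gamma=1$ singled out there minimizes the uncertainty product, and it gives a $\mathcal C$ about $1.7$ times larger. The optimum refers to fixed $\gamma$ with $\sigma\to\infty$. Letting $\gamma\to0$ first makes $\kappa$ small for a trivial reason, since $\min\kappa_0=\gamma^2/(1+\gamma^2)$ even in a linear medium.

We now turn to the response of Ref.~\cite{BMC},
\[
U=\frac{P}{2\sigma}e^{-|x|/\sigma},\qquad \gamma^2=\frac{P}{\sqrt\pi\,\sigma^2},
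\]
with $\gamma$ defined as in that work. Because of the cusp, the force $f=F_0\,{\rm sgn}(x)e^{-|x|/\sigma}$ never exceeds $F_0=\sqrt\pi\gamma^2/2$, however large $\sigma$ is. Let $M=\av{|x_{12}|}\le D$, whose input value is $\sqrt{2/\pi}$. Since $\sigma(1-e^{-|x|/\sigma})$ lies between $|x|-x^2/2\sigma$ and $|x|$, Eq.~(\ref{energy}) gives
\begin{equation}
\Pi^2\le1+\sqrt\pi\gamma^2(D-m),\qquad m=\sqrt{\frac2\pi}-\frac1{2\sigma}.
\label{cusp}
\end{equation}
Let $\sigma\ge7$, and suppose that $Q\le\gamma/4$ at some distance. Then $\Pi\ge\gamma/Q\ge4$ and $D\le\frac14+\Pi/\gamma$, so that
\[
\Pi^2\le1+\sqrt\pi\big[\gamma\Pi-(m-\tfrac14)\gamma^2\big]\le1+\frac{\sqrt\pi\,\Pi^2}{4m-1}.
\]
But $\sqrt\pi/(4m-1)<15/16$, which forces $\Pi<4$, a contradiction. With Eq.~(\ref{split}), we obtain
\begin{equation}
\kappa>\frac1{16}\,\frac{\gamma^2}{1+\gamma^2}\qquad\text{for all }P,\ N,\ z\text{ and }\sigma\ge7 .
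\label{floor}
\end{equation}
The nonlinearity can improve on the best value of diffraction alone by at most a factor $16$, or about $12$ dB. For this response, the law $\kappa=e^{-2r}$ is therefore not the limit of Eq.~(\ref{nls}) as $\sigma\to\infty$.

At high power the limit can be found exactly for Eq.~(\ref{nls}). Let $\delta=1/\gamma+1/\sigma$ be small and $0\le r\le4$. Then $\Pi/\gamma$ and $D$ are bounded, because $|F_j|\le F_0$. Put $\rho=|\psi|^2$, $S={\rm sgn}*\rho$ and $F=f*\rho$. In $L^2(\rho\,dx)$ we have $\|S\|^2=1/3$ and $\|F-F_0S\|\le F_0D/\sigma$. From $\Pi\le1+\sqrt2\int_0^z\|F\|dz'$ we get
\begin{equation}
\Pi^2/\gamma^2\le\pi r^2/6+O(\delta).
\label{upper}
\end{equation}

The opposite inequality comes from the interaction virial identity of Planchon and Vega \cite{Planchon}. The current $J={\rm Im}\,\psi^*\psi_x$ obeys $J_z=-\partial_x(|\psi_x|^2-\rho_{xx}/4)+\rho F$. Moreover $M_z=2\int SJ$, $S_x=2\rho$, $S_z=-2J$ and $\rho|\psi_x|^2-J^2=\rho_x^2/4$. Hence
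\[
M_{zz}=2\int\rho_x^2\,dx+2\int SF\rho\,dx\ge\tfrac23F_0[1-O(\delta)],
\]
and $M\ge\sqrt{2/\pi}+\sqrt\pi r^2/6-O(\delta)$. On the other hand, Eq.~(\ref{energy}) gives $\Pi^2/\gamma^2=\sqrt\pi M-\sqrt2+O(\delta)$. The bounds on $M$ and on $\Pi$ are thus both equalities up to $O(\delta)$. Equation (\ref{virial}) becomes $\partial_r^2D^2=\sqrt2+\pi r^2/2+O(\delta)$, whence $D^2=1+r^2/\sqrt2+\pi r^4/24+O(\delta)$. Using $Q^2/\gamma^2=D^2-\partial_rD^2+\Pi^2/\gamma^2$, we find
\[
\kappa=1-\frac{2r-r^2}{\sqrt2}+\frac{\pi}{24}(2r-r^2)^2+O(\delta).
\]
The polynomial is smallest at $r=1$. For $r\ge4$ we have $D>6$, and Eq.~(\ref{cusp}) gives $Q/\gamma\ge D-(1+\sqrt\pi D)^{1/2}>2$, so that $\kappa>1$. Therefore
\begin{equation}
\inf_{z\ge0}\kappa=1-\frac1{\sqrt2}+\frac{\pi}{24}+O\Big(\frac1\gamma+\frac1\sigma\Big).
\label{high}
\end{equation}
The limit is $0.424$, or $3.7$ dB. In this regime $\min\kappa_0\to1$, so the squeezing is entirely due to the nonlinearity.

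The variance $\kappa$ is a property of the mean beam profile. To decide whether the light is nonclassical, we compare the noise of a collective quadrature with the shot noise of $N$ independent photons having the same profile \cite{Vaughan}. By Eq.~(\ref{com}), for every finite $N$,
\begin{equation}
\mathcal R_b\equiv\frac{\av{(\sum_jb_j)^2}}{N\av{b_1^2}}=\frac{\av{b^2}_{\rm free}}{\av{b_1^2}} .
\label{dual}
\end{equation}
Any mixture of coherent states has $\mathcal R_b\ge1$, because its $N$-photon part is a mixture of product states with identical factors. Equation (\ref{dual}) gives $\mathcal R_q=\kappa_0/\kappa$. A quadrature that is squeezed classically beyond diffraction is thus noisier than shot noise, whereas every quadrature that the nonlinearity broadens is squeezed in the quantum sense. The mechanism, a free center of mass inside a broadening distribution, was proposed for solitons by Fini and Hagelstein \cite{Fini} and by Tsang \cite{Tsang}.

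For the pointing direction $b=p$ we can find the optimum for all the responses considered here. Let $\mathcal E=1+2\av{U(x_{12})}_0$. We have $0\le D_z\le\Pi\le\sqrt{\mathcal E}$, and Eq.~(\ref{virial}) reads
\[
DD_{zz}=(\Pi^2-D_z^2)+\av{x_{12}f(x_{12})}.
\]
Both terms on the right are nonnegative. Since $\int D_{zz}\,dz\le\sqrt{\mathcal E}$ and $\int dz/D=\infty$, they both tend to zero along a sequence $z_\nu\to\infty$. Along it, the probability of $\epsilon\le|x_{12}|\le1/\epsilon$ vanishes for every $\epsilon>0$. The probability of $|x_{12}|<\epsilon$ is at most $\epsilon\Pi$, because the density of $x_{12}$ is bounded by $\Pi/2$. Hence $\av U\to0$ and $D_z\to\sqrt{\mathcal E}$ along the sequence. As $D_z$ is monotone, $\Pi\to\sqrt{\mathcal E}$ for $z\to\infty$, and Eq.~(\ref{com}) gives
\begin{equation}
\inf_{z\ge0}\mathcal R_p=\lim_{z\to\infty}\mathcal R_p=\frac{1}{1+2(1-N^{-1})\av{U(x_{12})}_0}.
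\label{noise}
\end{equation}
The absolute pointing noise keeps its input value, while the shot-noise level of the diverging beam rises above it. For the responses in Eq.~(\ref{class}), $\av U_0\sim\gamma^2w(0)\sigma^2$. For the exponential one,
\[
2\av U_0=\frac P\sigma\,e^{1/2\sigma^2}{\rm erfc}\Big(\frac1{\sqrt2\sigma}\Big)\sim\sqrt\pi\gamma^2\sigma .
\]
The quantum squeezing thus grows without bound with $\sigma$ even where the classical squeezing saturates. For the values $P=100$ and $\sigma=15$ of Ref.~\cite{BMC} and large $N$, it amounts to $8.6$ dB.

These predictions can be tested with intensity measurements. Since $2\gamma\Delta u^2=\gamma^2\Delta x^2-\gamma\partial_z\Delta x^2+\Delta p^2$, the ratio $\kappa$ follows from the beam width near the exit face and from its divergence. The ratio $\mathcal R_p$ follows from the fluctuations of the far-field centroid. Our model is lossless, and it omits the reservoir noise of a thermal medium, which would have to be assessed in a test of Eq.~(\ref{noise}). The causal temporal response also treated in Ref.~\cite{BMC} is not even, and it lies outside the present analysis.

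In conclusion, we have determined the maximal squeezing of a nonlocal photon fluid from the full dynamics. For a response with a parabolic top it follows a sharp power law in the degree of nonlocality, down to a floor of order $\ln^2\!N/N$, and for generic smooth responses it has a unique optimal power. For the exponential response it remains bounded. In either case the same propagation produces nonclassical light, with a pointing noise fixed by the interaction energy of the input beam.

\begin{thebibliography}{99}
\bibitem{Carusotto} I. Carusotto and C. Ciuti, Rev. Mod. Phys. \textbf{85}, 299 (2013).
\bibitem{Larre} P.-\'E. Larr\'e and I. Carusotto, Phys. Rev. A \textbf{92}, 043802 (2015).
\bibitem{Snyder} A. W. Snyder and D. J. Mitchell, Science \textbf{276}, 1538 (1997).
\bibitem{Gentilini} S. Gentilini, M. C. Braidotti, G. Marcucci, E. DelRe, and C. Conti, Phys. Rev. A \textbf{92}, 023801 (2015).
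\bibitem{Marcucci} G. Marcucci \emph{et al.}, ``Optical spatial shock waves in nonlocal nonlinear media,'' arXiv:1907.02823.
\bibitem{Wani} S. S. Wani, X. Shi, S. Al-Kuwari, A. Shabir, and M. Faizal, ``Propagation-distance limit for a classical nonlocal optical system,'' arXiv:2511.22085.
\bibitem{BMC} M. C. Braidotti, A. Mecozzi, and C. Conti, ``Squeezing in a nonlocal photon fluid,'' arXiv:1611.01793.
\bibitem{Cao} P. Cao and R. Carles, ``Semiclassical wave packet dynamics for Hartree equations,'' arXiv:1101.4851.
\bibitem{Athanassoulis} A. Athanassoulis, T. Paul, F. Pezzotti, and M. Pulvirenti, ``Semiclassical propagation of coherent states for the Hartree equation,'' arXiv:1010.4889.
\bibitem{Schubert} R. Schubert, R. O. Vallejos, and F. Toscano, ``How do wave packets spread? Time evolution on Ehrenfest time scales,'' arXiv:1112.4056.
\bibitem{Riera} A. Riera-Campeny, M. Roda-Llordes, P. T. Grochowski, and O. Romero-Isart, Quantum \textbf{8}, 1393 (2024).
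\bibitem{Ji} S.-C. Ji \emph{et al.}, ``Experimentally probing the quantum physics in the inverted harmonic oscillator,'' arXiv:2606.05125.
\bibitem{Alberucci} A. Alberucci, C. P. Jisha, and G. Assanto, Opt. Lett. \textbf{39}, 4317 (2014); ``Breather solitons in highly nonlocal media,'' arXiv:1602.01722.
\bibitem{Lai} Y. Lai and H. A. Haus, Phys. Rev. A \textbf{40}, 844 (1989).
\bibitem{Planchon} F. Planchon and L. Vega, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42}, 261 (2009).
\bibitem{Vaughan} T. Vaughan, P. Drummond, and G. Leuchs, ``Quantum limits to center-of-mass measurements,'' arXiv:cond-mat/0606201.
\bibitem{Fini} J. M. Fini and P. L. Hagelstein, Phys. Rev. A \textbf{66}, 033818 (2002).
\bibitem{Tsang} M. Tsang, Phys. Rev. A \textbf{75}, 063809 (2007).
\end{thebibliography}

\end{document}
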